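\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

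\begin{document}

\title{Uniform bounds for Calabi--Yau fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fibres of a non-isotrivial Calabi--Yau pencil on a manifold with trivial canonical class are bounded in codimension one, provided the total space has at least as many moduli as the fibre. We also prove a reverse Arakelov inequality for Calabi--Yau fibrations over curves. Neither result assumes a bound on a polarization.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\footnotetext[1]{2020 Mathematics Subject Classification. Primary: 14J32, 14J10. Secondary: 14E30, 14D06.}

Let $f\colon X\to Y$ be a fibration in Calabi--Yau manifolds, with canonical bundle formula
$$
K_X\sim_\Q f^*(K_Y+B_Y+M_Y).
$$
Ambro~\cite{Am} proved that the moduli part is as positive as the variation of the fibres allows. In particular, the family is isotrivial if the moduli part is trivial. Bakker, Filipazzi, Mauri and Tsimerman~\cite{BFMT} proved that it is semi-ample, and its denominators are now known to be bounded in each dimension~\cite{OA2,HLS}.

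What remains is to control the family uniformly. This is the content of the Effective Semi-ampleness Conjecture~\cite{PS} and of the boundedness problem for Calabi--Yau manifolds. The known boundedness theorems for fibred Calabi--Yau varieties assume that the fibres are abelian or symplectic~\cite{BDS,EFGMS}, or that they carry a polarization of bounded volume~\cite{JJZ}. For fibres with holonomy $SU(n)$, $n\ge3$, the existence of such a polarization is itself the open problem.

Our first result produces this polarization for fibrations over $\PP^1$ with enough deformations.

\begin{thm}\label{main}
Fix $n\ge 3$. Let $X$ be a projective manifold with $K_X\sim 0$, and let $f\colon X\to\PP^1$ be a non-isotrivial contraction whose general fibre $F$ is a Calabi--Yau manifold of dimension $n$. Assume that
$$
h^1(X,T_X)\ge h^1(F,T_F).
$$
\begin{itemize}
\item[(1)] The manifolds $F$ are bounded in codimension one.
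\item[(2)] So are the manifolds $X$ for which the monodromy of $f$ on $H^2(F,\Q)$ is trivial.
\end{itemize}
\end{thm}

For instance, the two numbers are $350$ and $101$ for a hypersurface of bidegree $(2,5)$ in $\PP^1\times\PP^4$. The condition in (2) holds if $F$ has Picard number one, or if $f$ has isolated critical points.

The second result is a quantitative form of Ambro's isotriviality theorem. The classical Arakelov inequality bounds $\deg M$ from above in terms of the genus and the number of singular fibres. We bound it from below, with constants that do not depend on the genus.

\begin{thm}\label{second}
Let $f\colon X\to C$ be a contraction from a projective manifold to a curve, with $K_{X/C}\sim f^*M$, whose general fibre $F$ is a Calabi--Yau manifold of dimension $n$. There is a constant $c_n$, depending only on $n$, with the following properties.
\begin{itemize}
\item[(1)] If $f$ is semi-stable, then
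$$
\deg R^1f_*\Omega^{n-1}_{X/C}(\log)\le c_n\deg M.
$$
\item[(2)] If $n=3$ and the fibres have isolated canonical singularities, then their Milnor numbers satisfy
$$
\sum_x\mu_x\le(\rho(F)+c_3)\deg M.
$$
\end{itemize}
\end{thm}

Part (2) plays the role of the formula $\delta=12\deg M$ for the number of nodes of a semi-stable elliptic surface. More general fibres are allowed in Theorems~\ref{bb} and~\ref{noether}.

These results fall short of both conjectures. We prove nothing about pencils with $h^1(T_X)<h^1(T_F)$ beyond Remark~\ref{weak}, and we do not prove Effective Semi-ampleness. We also rely on recent preprints, notably \cite{BFMT,B2,HLS,JJZ,OA1}. The statements we take from them are listed in Section~1.

Both proofs study curves in the moduli space of the fibre. For Theorem~\ref{main}, the deformations of $X$ make the canonical class of the universal family negative, by a definite amount, over the locus they sweep out. This places a finite quotient of a deformation of $F$ inside a rationally connected log Calabi--Yau pair, to which Birkar's theorem~\cite{B2} applies. Rationally connected pairs were used in~\cite{BDS} to bound the base of a fibration; here they bound the fibre. Theorem~\ref{second} comes from the method of Miyaoka and Mori~\cite{MM}. The Riemann--Roch identity in its second part is a form of the BCOV formula~\cite{BCOV}, which Eriksson, Freixas i Montplet and Mourougane~\cite{EFM} used to bound the number of singular points from below.

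\section{Preliminary}

We work over $\C$, except in Section~4. For lc-trivial fibrations, their discriminant and their moduli b-divisor $\bM$ we refer to~\cite{Am}. The moduli b-divisor commutes with base change (\cite{Am}, Proposition 3.1). By the Hurwitz formula, neither the discriminant nor $\bM$ changes under a generically finite crepant cover of the total space over the same base.

We write $a(E;X,B)$ for log discrepancies and $e(\cdot)$ for the topological Euler number. The degree of a coherent sheaf on a curve includes the length of its torsion. A set of varieties is \emph{bounded in codimension one} if its members are isomorphic in codimension one to members of a bounded family.

\subsection{Calabi--Yau manifolds}

A \emph{Calabi--Yau manifold} is a projective manifold $F$ of dimension $n\ge3$ with $K_F\sim0$, whose universal cover is compact and has no nonzero holomorphic $i$-forms for $0<i<n$. Then $T_F$ is stable for every polarization, and $H^0(T_F)=0$. The deformations of $F$ are unobstructed. A connected component $\cM$ of the moduli stack of polarized Calabi--Yau manifolds is therefore a smooth separated Deligne--Mumford stack of dimension $h^1(T_F)$. Let $\sM$ be its coarse space.

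\begin{thm}[\cite{BFMT}, Corollary 1.8]\label{BB}
There is a normal projective compactification $\sM\subset\bar\sM$ to which the Hodge bundle extends as an ample $\Q$-line bundle $\lambda$. For a family defined outside a simple normal crossings divisor of a manifold, the moduli map extends to $\bar\sM$, and $\lambda$ pulls back to the Schmid extension of the Hodge bundle, that is, to the moduli divisor.
\end{thm}

\begin{thm}[\cite{HLS}, Corollaries 1.4, 1.5 and Theorem 1.6; see also \cite{OA2}]\label{unif}
There are positive integers $h=h(n)$ and $I=I(n)$ with the following properties.
\begin{itemize}
\item[(1)] $h^1(T_F)\le h$ for every Calabi--Yau manifold $F$ of dimension $n$.
\item[(2)] Let $f\colon(X,B)\to Y$ be an lc-trivial fibration whose general fibre $(F,B_F)$ is a projective klt pair of dimension $n$, with coefficients of the form $1-1/e$. Let $r$ be minimal with $r(K_F+B_F)\sim0$, and define $\bM$ by
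$$
K_X+B+\tfrac1r(\varphi)=f^*(K_Y+B_Y+M_Y).
$$
Then $r$ divides $I$, and $I\bM$ is b-Cartier.
\end{itemize}
\end{thm}

We keep the notation $h,I$ throughout.

\subsection{Minimal models and boundedness}

We use three facts about a projective klt pair $(X,B)$ with rational boundary.
\begin{itemize}
\item[(M1)] If $K_X+B$ is pseudo-effective, then $(X,B)$ has a good minimal model (\cite{OA1}, Theorem 11.1).
\item[(M2)] Let $\Delta$ be an effective $\Q$-Cartier $\Q$-divisor, and let $\tau$ be the least $t\ge0$ such that $K_X+B+t\Delta$ is pseudo-effective. If $(X,B+\tau\Delta)$ is klt, then $\tau$ is rational (\cite{DHP}, Proposition 8.7, with \cite{HMX}).
\item[(M3)] If $X\to Q$ is a contraction of projective manifolds and $K_X+B$ has non-negative Kodaira dimension on the general fibre, then $K_{X/Q}+B$ is pseudo-effective~\cite{PT}.
\end{itemize}

\begin{thm}\label{bdd}
Fix $d$ and $\epsilon,v>0$. All varieties below are projective of dimension $d$.
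\begin{itemize}
\item[(1)] The rationally connected $W$ which admit an $\epsilon$-lc boundary $B$ with $-(K_W+B)$ nef are bounded in codimension one {\rm(\cite{B2}, Theorem 1.6)}.
\item[(2)] The klt $W$ with $K_W\sim_\Q0$ which admit a nef and big integral divisor of volume at most $v$ are bounded {\rm(\cite{B1}, Corollary 1.6)}.
\item[(3)] Consider $\epsilon$-lc varieties $X$ with $K_X\sim_\Q0$, endowed with a contraction to a rationally connected variety and an integral divisor whose volume on the general fibre lies in $(0,v]$. They are bounded in codimension one {\rm(\cite{JJZ}, Corollary 1.9)}.
\end{itemize}
\end{thm}

\begin{lem}\label{spec}
Let $\mathcal P$ be a birationally bounded set of Calabi--Yau manifolds.
\begin{itemize}
\item[(1)] $\mathcal P$ is bounded in codimension one, and its members carry big divisors of volume at most some $v=v(\mathcal P)$.
\item[(2)] The fibres of all smooth projective families, over irreducible bases, whose very general fibre lies in $\mathcal P$ are birationally bounded.
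\end{itemize}
\end{lem}

\begin{proof}
(1) The members of $\mathcal P$ are birational to fibres of finitely many smooth projective families. Take minimal models of the generic fibres, spread them out, and use Noetherian induction. This gives a bounded family of terminal minimal models. Each $F\in\mathcal P$ is isomorphic in codimension one to one of them, and we take the transform of an ample divisor.

(2) We may assume that the family $\cF\to\Gamma$ has a nonsingular curve as base. Fix $0\in\Gamma$. The components of the relative Picard scheme are finite and \'etale over $\Gamma$, since $h^1(\cO_F)=h^2(\cO_F)=0$. After an \'etale base change near $0$, there is thus a divisor $N$ on $\cF$ which is big of volume at most $v$ on the generic fibre.

Let $(\cF',N')$ be its ample model over $\Gamma$~\cite{BCHM}. The map $\cF\dashrightarrow\cF'$ is a crepant birational contraction, and it does not contract the fibre $F_0$. Hence $(\cF',F_0')$ is plt. So $F_0'$ is klt, $K_{F_0'}\sim_\Q0$, and $\cF'$ is nonsingular at the codimension one points of $F'_0$. The restriction of $N'$ to $F_0'$ is therefore an ample integral divisor of volume at most $v$. We conclude by Theorem~\ref{bdd}(2).
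\end{proof}

\section{The universal quotient}

Let $Y$ be a projective resolution of a positive dimensional subvariety of $\bar\sM$ which meets $\sM$. The pullback $\lambda_Y$ of $\lambda$ is semi-ample and big. Let $F$ be the manifold parametrized by a general point of $Y$, and let $G$ be the finite group of its polarized automorphisms. Put $\bar F=F/G$, and let $B_{\bar F}$ be the branch boundary, so that $K_{\bar F}+B_{\bar F}$ pulls back to $K_F$.

The manifolds $F$ need not form a family over an open subset of $Y$, but the quotients do. Indeed, the corresponding reduced substack of $\cM$ is a gerbe over a dense open subset $Y^\circ\subset Y$. After shrinking $Y^\circ$, the coarse space of its universal family is a projective family
$$
(U^\circ,B^\circ)\to Y^\circ
$$
with fibres $(\bar F,B_{\bar F})$. \'Etale locally, it is the quotient by $G$ of a smooth family whose Kodaira--Spencer map is injective. Every family over a reduced base with moduli in $Y^\circ$ maps to $U^\circ$, by the quotient map on each fibre.

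\begin{lem}\label{cartier}
$I\lambda_Y$ is $\Q$-linearly equivalent to a Cartier divisor.
\end{lem}

\begin{proof}
After a generically finite base change, the smooth family is a crepant cover of $(U^\circ,B^\circ)$. By Theorem~\ref{BB}, the moduli b-divisor of $(U^\circ,B^\circ)$ descends to $Y$ and is $\Q$-linearly equivalent to $\lambda_Y$. Now apply Theorem~\ref{unif}(2).
\end{proof}

Shrinking $Y^\circ$ again, choose a projective manifold $U$ and a morphism $g\colon U\to Y$ with the following properties.
\begin{itemize}
\item Over $Y^\circ$, it is a log resolution of $(U^\circ,B^\circ)$ all of whose exceptional divisors dominate $Y$. Let $\Sigma$ be the sum of their closures, and let $\Theta$ be the closure of the crepant pullback of the boundary.
\item $\Sigma\cup\Supp\Theta$ has simple normal crossings, and the components of the positive part $\Theta^+$ are disjoint.
\end{itemize}
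The last condition is achieved over $Y^\circ$ by \cite{KM}, Proposition 2.36, and then everywhere by blowing up intersections. The coefficients of $\Theta$ are at most $1-1/I$. Since $(U,\Theta^+)$ is terminal, we have
\begin{equation}\label{term}
a(E;U,\Theta)\ge1\quad\text{for every divisor $E$ over $U$ not dominating $Y$.}
\end{equation}

\begin{prop}\label{key}
Fix $n$ and a rational number $\tau_0>0$. Consider all $Y$ such that $K_U+\Theta+\tau_0g^*\lambda_Y$ is not pseudo-effective. The manifolds parametrized by their very general points are birationally bounded.
\end{prop}

\begin{proof}
In this proof, bounded means bounded in terms of $n$ and $\tau_0$.

(1) \emph{A log Calabi--Yau pair.} Put $\epsilon=1/(2I)$ and $B=\Theta^++\epsilon\Sigma$. The pair $(U,B)$ is $\epsilon$-lc, and the nonzero coefficients of $B$ are at least $\epsilon$. The divisor $B-\Theta$ is effective, horizontal, and exceptional over $U^\circ$. Hence divisible multiples of $K_U+B+\tau_0g^*\lambda_Y$ and of $K_U+\Theta+\tau_0g^*\lambda_Y$ have the same sections. By (M1), the former divisor is not pseudo-effective.

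On the other hand, $K_U+B+tg^*\lambda_Y$ is pseudo-effective for $t\gg0$, because $\lambda_Y$ is big. Let $\tau>\tau_0$ be the threshold. Choose a general $\Delta\sim_\Q g^*\lambda_Y$ such that $(U,B+\tau\Delta)$ is $\epsilon$-lc. By (M2) and (M1), $\tau$ is rational and this pair has a good minimal model $U_m$, with Iitaka contraction $U_m\to V$.

The divisor $K_U+B+\tau\Delta$ has Kodaira dimension zero on the general fibre of $g$, so $\C(V)\subset\C(Y)$. Moreover $\dim V<\dim Y$. Otherwise this divisor would dominate a positive multiple of $g^*\lambda_Y$, and $\tau$ would not be the threshold.

Let $W$ be a very general fibre of $U_m\to V$. The pair $(W,B_W+\tau\Delta_W)$ is $\epsilon$-lc, and
$$
K_W+B_W+\tau\Delta_W\sim_\Q0 .
$$
Resolving the maps among $U,U_m,Y,V$ and passing to fibres over $V$, we obtain a resolution $\mu\colon\tilde W\to W$ and a contraction $\tilde W\to S$ of projective manifolds. We replace $\tilde W$ and $S$ by higher models when needed. Put $k=\dim S$ and $d=n+k$, so that $1\le k\le h$.

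The pullback $\lambda_S$ of $\lambda$ is semi-ample and big. Its pullback $D$ to $\tilde W$ satisfies $\mu_*D\sim_\Q\Delta_W$. The general fibre $\tilde F$ of $\tilde W\to S$ is a resolution of $\bar F$. Call a prime divisor of $\tilde F$ \emph{special} if it is exceptional over $\bar F$ or lies over $B_{\bar F}$. Since $U\dashrightarrow U_m$ extracts no divisor, the choice of $B$ gives:
\begin{itemize}
\item[$(*)$] every special divisor lies in a prime divisor of $\tilde W$ which is $\mu$-exceptional or has coefficient at least $\epsilon$ in $B_W$.
\end{itemize}

(2) \emph{$W$ is rationally connected.} Since $\Delta_W\ne0$, the variety $W$ is uniruled~\cite{BDPP}. Let $r\colon\tilde W\to Q$ be the maximal rationally connected fibration, with $Q$ nonsingular. Then $\dim Q<d$. Assume that $\dim Q>0$. Then $K_Q$ is pseudo-effective~\cite{GHS,BDPP}.

Let $\cF$ be the smooth family over an \'etale open set of $S$. Let $\cR\subset T_\cF$ be the nonzero saturated subsheaf tangent to the fibres of $\cF\dashrightarrow Q$. The class $c_1(\cR)+K_\cF$ is the pullback of $K_Q$ plus an effective divisor. So the restriction $\cR_F$ to a very general fibre has non-negative degree. Consider the sequence
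$$
0\to T_F\to T_\cF|_F\to\cO_F^{\oplus k}\to0 .
$$
The outer terms are semistable of degree zero. Therefore both $\cR_F\cap T_F$ and the image of $\cR_F$ in $\cO_F^{\oplus k}$ have degree zero. By stability, $\cR_F\cap T_F$ is $0$ or $T_F$.

In the first case, $\cR_F$ is a reflexive subsheaf of degree zero of $\cO_F^{\oplus k}$, hence free. Its sections lift nonzero tangent vectors of $S$, against the injectivity of the Kodaira--Spencer map. Thus $T_F\subset\cR_F$, and $r$ factors through $S$.

Since $\lambda_S$ is big, $D\sim_\Q r^*A_Q+E$, with $A_Q$ an ample $\Q$-divisor and $E\ge0$. The crepant pullback of the pair on $W$ gives
$$
K_{\tilde W}+\Gamma+\tau D\sim_\Q N,
$$
where $\Gamma$ is a klt boundary and $N$ is effective and $\mu$-exceptional. For a small rational $\eta>0$, the class $\Gamma+\eta E+(\tau-\eta)D$ contains a klt boundary $\Xi$. Then $K_{\tilde W}+\Xi\sim_\Q N-\eta r^*A_Q$. By (M3) this divisor is pseudo-effective. This is impossible, since its pushforward to $W$ has negative degree. So $Q$ is a point.

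(3) \emph{Degree bounds.} By Theorem~\ref{bdd}(1), we may replace $W$ by a variety isomorphic to it in codimension one and lying in a bounded family. Let $A$ be a very ample divisor of bounded degree on $W$; we also write $A$ for its pullbacks. The degree of $-K_W$ is bounded. Hence so are the degrees of $\Supp B_W$ and, since $\tau>\tau_0$, of $\mu_*D$.

Choose $D$ general in its $\Q$-linear system, so that it has no $\mu$-exceptional component. A prime divisor of degree $a$ lies in a member of $|aA|$. So there are a bounded integer $b$, a divisor $Z\in|bA|$ containing $\Sing W\cup\Supp B_W$, and a $\Q$-divisor $H\sim_\Q bA$ with $H\ge\mu_*D$.

For a $\mu$-exceptional prime divisor $E$ with $\mu(E)\not\subset Z$, let $m_E=\ord_E(\mu_*D)$. By Lemma~\ref{cartier}, $m_E\in\frac1I\Z$. We have
$$
\mu^*H\ge D+\sum m_EE .
$$
The divisors $A$ and $D$ are nef, so $D^k\cdot A^n\le b^kA^d$. Moreover $D^k\equiv(\lambda_S^k)\,\tilde F$, and $\lambda_S^k\ge I^{-k}$. We obtain
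\begin{equation}\label{deg}
A^n\cdot\tilde F\le(bI)^kA^d,\qquad
\Bigl(\mu^*Z+\sum m_EE\Bigr)\cdot A^{n-1}\cdot\tilde F\le2b\,A^n\cdot\tilde F .
\end{equation}

We claim that $m_E\ge1/I$ whenever $E\cdot A^{n-1}\cdot\tilde F>0$. Indeed, $A+D$ is then big on $E$. A general curve $\gamma$ in a general fibre of $E\to\mu(E)$ thus has $D\cdot\gamma>0$. But $(D+\sum m_{E'}E')\cdot\gamma=0$, and $E'\cdot\gamma\ge0$ for $E'\ne E$. Hence $m_E>0$.

Let $F'=\mu(\tilde F)$, which is birational to $\tilde F$. Let $\Sigma'\subset F'$ be the union of the images of the special divisors which are not contracted by $\mu$. By $(*)$, \eqref{deg} and the claim, $F'$ and $\Sigma'$ have bounded degree.

(4) \emph{The order of $G$.} By (3), there is a log smooth projective pair $(\hat F,\hat\Sigma)$ in a bounded family such that $F^\circ=\hat F\setminus\hat\Sigma$ is isomorphic to an open subset of $F'\setminus\Sigma'$. Every prime divisor of $F^\circ$ is a divisor on $\bar F$, not contained in $B_{\bar F}$. By purity, $F\to\bar F$ induces an \'etale cover of $F^\circ$ with group $G$. Also, the crepant transform of $B_{\bar F}$ on $\hat F$ is at most $(1-1/I)\hat\Sigma$.

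Let $P$ be a prime divisor of $\bar F$. Then
$$
a(P;\hat F,\hat\Sigma)+\tfrac1I\ord_P\hat\Sigma\le a(P;\bar F,B_{\bar F})\le1 .
$$
The first summand is a non-negative integer. So either $P$ is a divisor on $F^\circ$, or it is toroidal with $\ord_P\hat\Sigma\le I$. After a bounded number of blow-ups of strata, we may assume that all $P$ of the second kind are components of $\hat\Sigma$.

Let $\gamma_P$ be a small loop around such a component, and let $e_P\le I$ be the ramification index of $F\to\bar F$ over $P$. The group
$$
\pi_1(F^\circ)/\langle\!\langle\gamma_P^{e_P}\rangle\!\rangle
$$
is the orbifold fundamental group of $(\bar F,B_{\bar F})$ in codimension one. It is an extension of $G$ by $\pi_1(F)$, so it is finite. The pairs $(\hat F,\hat\Sigma)$ have finitely many topological types, so only finitely many such groups occur. Hence $|G|$ is bounded.

Thus $F$ is birational to a cover of $\hat F$ of bounded degree which is \'etale outside $\hat\Sigma$. These covers form a bounded family.
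\end{proof}

\section{Calabi--Yau pencils}

Let $f\colon X\to\PP^1$ be as in Theorem~\ref{main}. The sheaves $R^if_*\cO_X=R^if_*\omega_X$ are torsion free~\cite{Ko}, hence zero for $0<i<n$. Therefore
$$
H^1(\cO_X)=H^2(\cO_X)=H^1(f^*\cO(1))=0 .
$$
So line bundles on $X$, and the sections of $f^*\cO(1)$, extend to all small deformations. Since $X$ is unobstructed, $f$ is a member of a smooth projective family
$$
\cX\to\PP^1\times T\to T,
$$
where $T$ is nonsingular and irreducible, $K_\cX\sim0$, and the Kodaira--Spencer map of $\cX/T$ is bijective at every point. In particular $\dim T=h^1(T_X)$, and the period map of the holomorphic volume form of $X_t$ is an immersion.

A polarization of $\cX$ defines a moduli map $\PP^1\times T\dashrightarrow\sM$. Let $Y$ be a resolution of the closure of its image, with induced map $\psi\colon\PP^1\times T\dashrightarrow Y$. We use the notation $Y^\circ,U,\Theta$ of Section~2, and now put $k=\dim Y$. By assumption,
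\begin{equation}\label{dims}
1\le k\le\dim T .
\end{equation}

\begin{lem}\label{ram}
Let $T'\subset T$ be a nonsingular locally closed subvariety of dimension $k-1$ such that $\psi'\colon\PP^1\times T'\dashrightarrow Y$ is dominant. Let $P\subset\PP^1\times T'$ be a prime divisor which dominates $T'$ and whose image meets $Y^\circ$. Assume that $\psi'$ is ramified along $P$, or that $P$ lies in the discriminant of $f'\colon\cX'=\cX|_{T'}\to\PP^1\times T'$.

Then $K_U+\Theta+\tau g^*\lambda_Y$ is not pseudo-effective for $\tau<1/(2I)$.
\end{lem}

\begin{proof}
(1) There is a dominant, generically finite map $\phi\colon\cX'\dashrightarrow U$. Define $R$ by $K_{\cX'}=\phi^*(K_U+\Theta)+R$. We claim that $R$ is effective and vertical for $f'$.

If the valuation of a prime divisor $E\subset\cX'$ restricts to $e\cdot\ord_{E_0}$ on $\C(U)$, then
$$
\mult_ER=e\cdot a(E_0;U,\Theta)-1 .
$$
If $E$ is horizontal, this vanishes by the definition of $B_{\bar F}$. Otherwise $E_0$ does not dominate $Y$, because $\psi'$ is generically finite. Then $\mult_ER\ge0$ by~\eqref{term}.

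(2) We claim that $R\ge\frac1If'^*P$. Let $j$ be the order of vanishing of the Jacobian of $\psi'$ along $P$, and let $b$ be the coefficient of $P$ in the discriminant. For general $t\in T'$ we have $K_{X_t}\sim0$, so Theorem~\ref{unif}(2) gives $b\in\frac1I\Z$. By assumption, $j+b\ge1/I$.

Over $Y^\circ$, the class $K_U+\Theta$ is a pullback from the base. Thus $R\sim_\Q0$ over the generic point of $P$. Being vertical, $R$ equals $sf'^*P$ there, for some $s$. The log canonical threshold of $f'^*P$ for $(\cX',-R)$ over this point is $1-b+s$.

This sub-pair is a crepant cover of the base change of $(U^\circ,B^\circ)$ by $\psi'$, with $j$ times the fibre over $P$ subtracted from the boundary. The fibres of $(U^\circ,B^\circ)$ are klt, so the same threshold equals $1+j$. Therefore $s=j+b$. The claim follows, since $f'$ is equidimensional.

(3) Let $t\in T'$ be general, and let $\gamma\subset X_t$ be a general complete intersection curve. It avoids the indeterminacy locus of $\phi$. The moduli divisor of $X_t\to\PP^1$ has degree at most $2$, since the discriminant is effective. For $0\le\tau<1/(2I)$ we get
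$$
(K_U+\Theta+\tau g^*\lambda_Y)\cdot\phi_*\gamma\le\Bigl(-\frac1I+2\tau\Bigr)F\cdot\gamma<0 .
$$
The curves $\phi(\gamma)$ cover a dense open subset of $U$, and the lemma follows.
\end{proof}

\begin{prop}\label{exist}
There exist $T'$ and $P$ as in Lemma~\ref{ram}.
\end{prop}

\begin{proof}
Assume that there are none. Shrink $T$ so that $\psi$ is a morphism and each $\psi_t\colon\PP^1\to Y$ is non-constant.

(1) At a general point $(z,t)$, the differential of $\psi$ induces a surjection
$$
T_{T,t}\to T_{Y,\psi(z,t)}/d\psi_t(T_{\PP^1,z}).
$$
Its kernel $K_{z,t}$ has codimension $k-1$. It is nonzero by~\eqref{dims}. We claim that it does not depend on $z$.

Otherwise $K_{z_1,t}\ne K_{z_2,t}$ for general $z_1,z_2$. Choose $T'$ through $t$ whose tangent space is a complement of $K_{z_2,t}$ and contains a nonzero vector of $K_{z_1,t}$. Then $\psi'$ is \'etale at $(z_2,t)$ and ramified at $(z_1,t)$. A component $P$ of the ramification divisor through $(z_1,t)$ does not contain $\PP^1\times\{t\}$, so it dominates $T'$. Its image meets $Y^\circ$. This contradicts our assumption.

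Thus the kernels form a nonzero subbundle of $T_T$ near a general point. Take a small embedded disc $\mathbb D\subset T$ tangent to it. On $\PP^1\times\mathbb D$ the map $\psi$ has generic rank one. So the curve $\psi_t(\PP^1)$ does not depend on $t\in\mathbb D$. Let $\Gamma$ be its normalization, and let $\Gamma^\circ$ be the preimage of $Y^\circ$.

(2) For general $t$, the map $\psi_t$ is an immersion over $Y^\circ$, and the discriminant $B_t$ of $X_t\to\PP^1$ is disjoint from $\psi_t^{-1}(Y^\circ)$. Otherwise the offending points would sweep out a divisor of $\PP^1\times T$ dominating $T$. Its restriction over a general $T'$ would again contradict our assumption. We may assume that these properties hold on $\mathbb D$.

The covers $\PP^1\to\Gamma$ induced by $\psi_t$, $t\in\mathbb D$, are thus \'etale over $\Gamma^\circ$. There are countably many such covers up to isomorphism. For each one there are countably many possibilities for $B_t$. After changing coordinates on $\PP^1$, we find an uncountable set $\mathbb D_0\subset\mathbb D$ on which both $\psi_t$ and $B_t$ are constant.

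(3) For $t\in\mathbb D_0$, the base change $U_1$ of $U^\circ$ by $\psi_t$ is a fixed variety. We have generically finite maps $\pi_t\colon X_t\dashrightarrow U_1$ over $\PP^1$. Let $\Omega_t$ be a holomorphic volume form on $X_t$. Since $I(K_{\bar F}+B_{\bar F})\sim0$, we may write $\Omega_t^{\otimes I}=\pi_t^*\theta_t$ for a rational pluricanonical form $\theta_t$ on $U_1$.

The forms $\theta_t$ have the same divisor on the generic fibre, so $\theta_t/\theta_{t'}=u$ is a rational function on $\PP^1$. On a projective model of $U_1$, the sub-boundary $-\frac1I(\theta_t)$ has discriminant $B_t$. Hence $\frac1I(u)=B_{t'}-B_t=0$, and $u$ is constant. After rescaling the $\Omega_t$, we may assume that $\theta_t=\theta$ for all $t\in\mathbb D_0$.

Let $U_2$ be a nonsingular projective model of a component of the cover of $U_1$ on which $\theta$ acquires an $I$-th root $\omega$. Each $\pi_t$ lifts to $U_2$, and $\omega$ pulls back to $\Omega_t$ up to a root of unity. In particular $\omega$ is square integrable, hence holomorphic. Resolving the map $X_t\dashrightarrow U_2$, we see that the periods of $\Omega_t$ are periods of $\omega$, up to that root of unity.

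The period map therefore takes countably many values on $\mathbb D_0$. This is absurd, because it is an immersion on $\mathbb D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Proposition~\ref{exist} and Lemma~\ref{ram}, Proposition~\ref{key} applies with $\tau_0=1/(3I)$. So the very general fibre of $\cX\to\PP^1\times T$ lies in a birationally bounded set which depends only on $n$. The manifold $F$ is a smooth fibre of the same family. We conclude by Lemma~\ref{spec}(2) and (1).
\end{proof}

\begin{rem}\label{weak}
The assumption on $h^1(T_X)$ was used only through~\eqref{dims}. So it suffices that a general deformation of $X$ can be deformed non-trivially while one of its general fibres is kept fixed.
\end{rem}

\section{Bend and break}

In this section we consider the following situation:
\begin{itemize}
\item $f\colon X\to C$ is a contraction from a projective manifold to a curve of genus $g$, and $K_{X/C}\sim f^*M$.
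\item The general fibre $F$ is a Calabi--Yau manifold of dimension $n$, and $m=h^1(T_F)$.
\item Each singular fibre either has canonical singularities, or is reduced with simple normal crossings. We denote by $D=f^*S$ the sum of the singular fibres of the second kind.
\end{itemize}
The discriminant is zero, so $M$ is the moduli divisor. Put
$$
\Omega=\Omega_X^1(\log D)/f^*\Omega^1_C(\log S).
$$
This sheaf is flat over $C$, since the fibres are reduced.

We use the following form of bend and break (\cite{MM}; \cite{De}, Proposition 3.5). Let $Z$ be a projective variety over an algebraically closed field, with an ample divisor $H$. Let $\psi\colon C\to Z$ be a morphism from a nonsingular projective curve which deforms non-trivially while the images of $b\ge1$ points stay fixed. Then $Z$ contains a rational curve, through one of these images, of $H$-degree at most $2\deg(\psi^*H)/b$.

\begin{thm}\label{bb}
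$-\deg R^{n-1}f_*\Omega\le m(2I+1)\deg M$.
\end{thm}

\begin{proof}
(1) We first show that $R^nf_*\Omega=0$. Near $S$ this sheaf is locally free~\cite{St}, of rank $h^0(T_F)=0$. For a canonical fibre $X_s$, the space $H^n(\Omega^1_{X_s})$ is dual to $H^0(T_{X_s})$. The identity component of the automorphism group of $X_s$ is an abelian variety (\cite{Am}, Proposition 4.6). It is trivial, since $h^1(\cO_{X_s})=0$ by~\cite{Ko}.

Let $\cT^i=\mathcal Ext^i_f(\Omega,\cO_X)$. By duality, $\cT^0=0$ and
$$
\cT^1=(R^{n-1}f_*\Omega\otimes\cO(M))^\vee .
$$
Moreover, the torsion subsheaves of $\cT^2$ and $R^{n-1}f_*\Omega$ have the same length $l$. Put
$$
\kappa=\deg\cT^1-l=-\deg R^{n-1}f_*\Omega-m\deg M .
$$
We must show that $\kappa\le2mI\deg M$. We may assume that $\kappa>0$, and then $m>0$.

(2) Fix a line bundle $L$ on $X$ which is very ample, without higher cohomology, on every fibre. Let $H_1$ be the open subscheme of the Hilbert scheme parametrizing connected, semi-log canonical local complete intersections $Z$, embedded by a complete linear system, such that
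$$
\omega_Z\simeq\cO_Z,\qquad h^1(\cO_Z)=h^2(\cO_Z)=0,\qquad h^i(\cO_Z(1))=0\ \ (i>0).
$$
Each fibre of $f$, with a basis of the sections of $L$, gives a point of $H_1$. The smooth fibres lie in one connected component $H^\circ$ of the locus of smooth members. It is nonsingular and maps to $\sM$. Let $H^\nu$ be the normalization of its closure in $H_1$.

Choose $\ell$ such that $\ell\lambda$ is very ample on $\bar\sM$. Its sections pull back to sections of the $\ell$-th power of the Hodge bundle on $H^\circ$. These extend to $H^\nu$. Indeed, a semi-log canonical family over a curve has zero discriminant, so its Hodge bundle is its moduli divisor.

All these objects, and the map $\cM\to\sM$, are defined over a finitely generated subring of $\C$. After localizing it, we may assume that they retain on every geometric fibre the properties used below, with the same $\kappa$ and $\deg M$. In (3) and (4) we work on such a fibre, over the algebraic closure $\Bbbk$ of a finite field.

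(3) Let $C_q\to C$ be a $\Bbbk$-linear Frobenius morphism of degree $q$. We denote base change to $C_q$ by the subscript $q$. Give $X_q$ and $C_q$ the inverse images of the log structures defined by $D$ and $S$. Consider the log deformations of $X_q$ over $C_q\times\Spec A$, for Artin local $\Bbbk$-algebras $A$.

The morphism $X_q\to C_q$ is log smooth near $D_q$, and a flat local complete intersection elsewhere. Its deformations are thus governed by $\Omega_q$~\cite{Il,Ka}. The tangent space is
$$
\Ext^1(\Omega_q,\cO)=H^0(\cT^1_q),
$$
and the obstructions lie in $\Ext^2(\Omega_q,\cO)$.

Let $V\subset C_q$ be a small affine open set over which the family is smooth. Every obstruction vanishes over $V$, because the deformation is induced there by a map to the smooth scheme $H^\circ$. So the obstructions lie in the kernel of
$$
\Ext^2(\Omega_q,\cO)\to H^0(V,\cT^2_q),
$$
which has dimension $h^1(\cT^1_q)+ql$. By Riemann--Roch, a hull $R$ of the deformation functor satisfies
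$$
\dim R\ge q\kappa+m(1-g).
$$

(4) For $q\gg0$, choose $b=\lfloor(q\kappa-1)/m\rfloor+1-g$ points $x_i\in V$. Let $y_i\in\sM$ be the moduli points of their fibres. Evaluation at the $x_i$ gives a map $\Spec R\to\sM^b$. Its fibre over $(y_i)$ has dimension at least $\dim R-mb\ge1$. Take a non-constant arc $\Spec\Bbbk[[u]]\to\Spec R$ in this fibre.

Since $H^2(\cO_{X_q})=0$, the corresponding formal deformation is algebraizable, and $L$ extends to it. We obtain a projective family over $C_q\times\Spec\Bbbk[[u]]$. This base is normal, so the family is locally induced by maps to $H^\nu$. By (2), its moduli map
$$
\psi\colon C_q\times\Spec\Bbbk((u))\to\bar\sM
$$
is defined by sections of a line bundle of degree $\ell q\deg M$. Also $\psi(x_i)=y_i$.

We claim that $\psi$ is not defined over $\Bbbk$. Otherwise the deformation of the fibre over each $x\in V$ has a constant moduli point. It is then trivial, since $\cM$ is Deligne--Mumford and $\cM\to\sM$ is quasi-finite. The leading term of our arc is therefore a nonzero section of $\cT^1_q$ which vanishes on $V$. This is impossible, as $\cT^1_q$ is locally free.

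Hence $\Mor(C_q,\bar\sM;x_i\mapsto y_i)$ has a positive dimensional component, whose members have $\lambda$-degree at most $q\deg M$. Bend and break gives a rational curve $\Gamma\subset\bar\sM$ which meets $\sM$, with $\lambda\cdot\Gamma\le2q\deg M/b$. The number $\ell\lambda\cdot\Gamma$ is an integer, so for $q\gg0$ we get
$$
\lambda\cdot\Gamma\le\frac{2m\deg M}{\kappa}.
$$

(5) The rational curves which meet $\sM$ and satisfy this bound are parametrized by a scheme of finite type over our ring. It has points over every closed point, so it has a complex point. For the corresponding curve, Lemma~\ref{cartier} gives $\lambda\cdot\Gamma\ge1/I$. Therefore $\kappa\le2mI\deg M$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By part (1) and Lemma~\ref{spec}, a very general fibre $F$ has a big divisor $N$ of bounded volume. The order $w$ of the torsion subgroup of $\Pic F=H^2(F,\Z)$ is a birational invariant, determined by $\pi_1(F)$, so it is bounded too. The class $wN$ is invariant under monodromy. By Tsen's theorem, it is the restriction of a divisor on $X$. We conclude by Theorem~\ref{bdd}(3).
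\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(1)]
If $f$ is semi-stable, the vector bundles $R^1f_*\Omega^{n-1}_{X/C}(\log)$ and $R^{n-1}f_*\Omega$ are dual to each other. By Theorems~\ref{bb} and~\ref{unif}(1), any $c_n\ge h(2I+1)$ will do.
\end{proof}

We return to the situation of Section~4, with $n=3$. Let $D_i$ be the components of $D$, and let $D_{ij}^\circ$ be the set of points which lie on $D_i$ and $D_j$ only. Put
$$
\delta=\sum_{s\notin S}\bigl(e(X_s)-e(F)\bigr)+\frac12\sum_{i<j}e(D_{ij}^\circ).
$$
A canonical fibre with isolated singularities contributes the sum of its Milnor numbers. So the next result contains Theorem~\ref{second}(2), with $c_3=18+5h+12hI$.

\begin{thm}\label{noether}
$\delta\le(18+\rho(F)+5m+12mI)\deg M$.
\end{thm}

\begin{proof}
(1) We compute $\deg Rf_*\Omega$ by Grothendieck--Riemann--Roch. Let $c_i$ now denote the Chern classes of the virtual bundle
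$$
T'=T_X(-\log D)-f^*T_C(-\log S).
$$
Then $c_1=-f^*M$, and
$$
c_1^2=0,\qquad c_1c_3=-e(F)\deg M,\qquad c_4=\sum_{s\notin S}\bigl(e(X_s)-e(F)\bigr).
$$
We have
\begin{align*}
\operatorname{ch}(\Omega)-3&=-c_1-c_2+\frac{c_1c_2-c_3}{2}+\frac{2c_1c_3+c_2^2-2c_4}{12},\\
\operatorname{td}(T_X-f^*T_C)&=\operatorname{td}(T')\Bigl(1+\frac1{12}\sum_{i<j}D_iD_j+\text{a term of degree }4\Bigr).
\end{align*}
The part of degree four of $(\operatorname{ch}(\Omega)-3)\operatorname{td}(T')$ is $-c_1c_3/12-c_4/6$. By the residue sequence, $c_2\cdot D_i\cdot D_j=e(D^\circ_{ij})$. Finally $\deg Rf_*\cO_X=\deg M$. Therefore
$$
\deg Rf_*\Omega=\Bigl(3+\frac{e(F)}{12}\Bigr)\deg M-\frac\delta6 .
$$

(2) We have $f_*\Omega=0$, and we saw that $R^3f_*\Omega=0$. We claim that $\deg R^1f_*\Omega\le0$.

A canonical fibre $X_s$ is a normal local complete intersection, so $\Omega^1_{X_s}$ is torsion free. Its sections extend to a resolution~\cite{GKKP}, which has irregularity zero. Thus $H^0(\Omega^1_{X_s})=0$, and $R^1f_*\Omega$ has no torsion outside $S$. It is also locally free near $S$.

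Cup product with an ample class defines a pairing
$$
R^1f_*\Omega\otimes R^1f_*\Omega\to R^3f_*\omega_{X/C}=\cO_C .
$$
It is generically nondegenerate by the Hard Lefschetz theorem. So $R^1f_*\Omega$ embeds in its dual, which proves the claim.

(3) By (2) and Theorem~\ref{bb},
$$
-\deg Rf_*\Omega\le-\deg R^2f_*\Omega\le m(2I+1)\deg M .
$$
It remains to substitute the formula of (1), with $e(F)=2(\rho(F)-m)$.
\end{proof}

\end{document}
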